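\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\begin{document}

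\title{Tensor powers of the tangent bundle, Fano fibrations and scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Few varieties have a tangent bundle with a very positive piece. After the work of Mori \cite{mori}, Wahl \cite{wahl}, Andreatta--Wi\'sniewski \cite{aw} and Araujo--Druel--Kov\'acs \cite{adk}, Druel and Paris \cite{dp} proved that $X$ is a projective space or a hyperquadric as soon as $T_X^{\otimes r}$ contains the determinant of an ample vector bundle of rank $e\ge r$. The recent characterizations of these varieties by Ghosh \cite{ghosh} and Ghosh--Kov\'acs \cite{gk} are obtained by reduction to this theorem. Here we let the rank drop below $r$. We treat varieties of arbitrary Picard number in the range $e>r/2$, which cannot be enlarged.

\medskip

We write $Q_n$ for a smooth hyperquadric of dimension $n\ge2$, and $\iota(F)$ for the pseudoindex of a Fano manifold $F$, that is, the least anticanonical degree of a rational curve on $F$. A \emph{fibration in codimension one} on $X$ is a proper surjective equidimensional morphism $\pi_0:X_0\to Y_0$ with integral fibers, where $X_0\subset X$ is open with complement of codimension at least two, $Y_0$ is smooth and $0<\dim(Y_0)<\dim(X)$. We call $X$ a \emph{scroll} if it has such a fibration which is a $\bP^d$-bundle. Our hypothesis is the following.

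\begin{itemize}
\item[$(*)$] $X$ is a smooth complex projective variety of dimension $n$, $e$ and $r$ are positive integers, $\sL$ is an ample line bundle with $\sL\cdot C\ge e$ for every rational curve $C\subset X$, and $h^0(X,T_X^{\otimes r}\otimes\sL^{\otimes-1})\neq0$. We set $t:=e/r$ and $A:=\frac1r c_1(\sL)$.
\end{itemize}
The condition on rational curves holds if $\sL=\det(\sE)$ with $\sE$ ample of rank $e$.

\begin{thma}
Assume $(*)$ with $t>\frac12$.
\begin{enumerate}
\item If $\rho(X)\ge2$, then $X$ carries an unsplit dominating family of rational curves whose rationally connected quotient is a fibration in codimension one. Its general fiber $F$ is a Fano manifold and $-K_F-\dim(F)A_{|F}$ is ample. In particular $\iota(F)>t\dim(F)$.
\item If $\rho(X)=1$, then $X$ is a Fano manifold and $-K_X-nA$ is nef. In particular $\iota(X)\ge tn$.
\end{enumerate}
\end{thma}

\begin{thmb}
Assume $(*)$ with $n\ge2$.
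\begin{enumerate}
\item If $t\ge1$, then $X\simeq\bP^n$ or $(X,\sL)\simeq(Q_n,\sO_{Q_n}(r))$.
\item If $t>\frac{n-1}{n}$, then $X$ is $\bP^n$, $Q_n$ or a scroll.
\item If $t\ge\frac{n-2}{n-1}$ and $t>\frac23$, then $X$ is a scroll, or a Fano manifold with $\rho(X)=1$ and $\iota(X)\ge n-1$.
\end{enumerate}
\end{thmb}

Part (1) of Theorem B is a numerical form of the characterization in \cite{dp}. The bounds are sharp. For $t=\frac12$ there are examples with $\rho(X)=1$ and $\iota(X)/n$ arbitrarily small (Example \ref{ex:half}). Scrolls occur for every rational $t<1$, cubic hypersurfaces occur for $t=\frac{n-1}{n}$, and for $n\ge4$ hyperquadric fibrations that are not scrolls occur for every rational $t<\frac{n-2}{n-1}$ (Example \ref{ex:pencil}).

Example \ref{ex:pencil} also shows that the bound on $\iota(F)$ cannot be improved beyond $\iota(F)>t\dim(F)+1$. This stronger inequality fails for values of $t$ arbitrarily close to $\frac23$ from below (Example \ref{ex:grass}). For $t>\frac23$ we prove it when $F$ is a hyperquadric, and leave the general case open. We do not claim that $\pi_0$ extends to a morphism on $X$.

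\medskip

The overall plan, which is to find an unsplit family and restrict its quotient to curves in the base, comes from \cite{aw}, \cite{adk} and \cite{dp}. When $t<1$ the splitting type of $T_X$ on one rational curve no longer suffices, and we use slopes with respect to movable classes as in \cite{cp}. By degenerating chains of two minimal rational curves, we identify the maximal destabilizing subsheaf of $T_X$ for the class of such a curve (Corollary \ref{cor:slope}). This plays the part of Zak's theorem on tangencies in the work of Hwang and Mok, who proved that $T_X$ is stable for Fano manifolds with $\rho(X)=1$, index greater than $\frac{n+1}{2}$ and very ample fundamental divisor (see \cite{hwang}). The unsplit family is obtained by breaking a very free curve of least degree (Proposition \ref{prop:char}). Finally, hyperquadric fibrations are controlled by a semistability theorem for their relative tangent sheaf (Proposition \ref{prop:bundle}), together with a bend-and-break count inspired by Jovinelly--Lehmann--Riedl \cite{jlr} (Lemma \ref{lem:bubbles}).

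\medskip

All varieties are defined over $\bC$.

\section{Proofs}

\subsection{Projective spaces and hyperquadrics}
We first record the known facts that we need.

\begin{lemma}[{see \cite[Lemmas 1 and 2]{dp} and \cite{snow}}]\label{lem:sections}
\
\begin{enumerate}
\item If $h^0(\bP^d,T_{\bP^d}^{\otimes i}(-l))\ne0$ then $l\le i\frac{d+1}{d}$. If $h^0(Q_d,T_{Q_d}^{\otimes i}(-l))\neq0$ then $l\le i$.
\item For $d\ge3$, the bundle $T_{Q_d}$ is stable, and $h^0(Q_d,(\wedge^mT_{Q_d})(1-m))=\binom{d+2}{m+1}$ for $0<m<d$.
\end{enumerate}
\end{lemma}

\begin{thm}[{\cite{cmsb}, \cite{dh}; see also \cite[Proposition 2.7]{adk}}]\label{thm:num}
A smooth projective $d$-dimensional variety with a minimal dominating family of rational curves of anticanonical degree $d+1$ is $\bP^d$. A Fano manifold $F$ of dimension $d$ with $\iota(F)\ge d$ is $\bP^d$ or $Q_d$.
\end{thm}

\subsection{Foliations}
Let $X$ be a smooth projective variety. A class $\alpha\in N_1(X)_{\bR}$ is \emph{movable} if it is nonnegative on every effective divisor. For a torsion free sheaf $\sQ$, set $\mu_\alpha(\sQ):=c_1(\sQ)\cdot\alpha/\mathrm{rank}(\sQ)$. The slopes of the nonzero subsheaves of $\sQ$ have a maximum $\mu_\alpha^{\max}(\sQ)$, which is additive under reflexive tensor products (see \cite{gkp} and \cite[Section 2]{cp}). Hence $(*)$ implies
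\begin{equation}\label{eq:slope}
\mu^{\max}_\alpha(T_X)\ge A\cdot\alpha\quad\text{for every movable class }\alpha.
\end{equation}
A \emph{foliation} is a saturated subsheaf $\sF\subset T_X$ closed under the Lie bracket. We set $K_\sF:=-c_1(\sF)$.

\begin{lemma}\label{lem:cp}
Let $\sG$ be a foliation and $\sF\subset\sG$ a saturated subsheaf with $\mu_\alpha(\sF)=\mu_\alpha^{\max}(\sG)>0$. Then $\sF$ is the foliation induced by a dominant rational map, and the closure of its general leaf is rationally connected.
\end{lemma}

\begin{proof}
The sheaf $\sF$ is semistable and $2\mu_\alpha(\sF)>\mu_\alpha^{\max}(\sG/\sF)$. So the map $\wedge^2\sF\to\sG/\sF$ given by the bracket vanishes, and $\sF$ is a foliation with positive minimal slope. Now apply \cite[Theorem 1.1]{cp}.
\end{proof}

\begin{example}\label{ex:half}
For $k\ge 3$, let $X$ be Pasquier's horospherical Fano manifold of type $(B_k,\omega_{k-1},\omega_k)$, studied by Kanemitsu in \cite{kanemitsu}. It has Picard number one, dimension $k(k+3)/2$ and $\iota(X)=k+2$. It carries a foliation of rank two with determinant $\sO_X(1)$. Thus $(*)$ holds with $\sL=\sO_X(1)$, $e=1$ and $r=2$.
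\end{example}

We will use the following form of the weak positivity theorem of Viehweg and Campana.

\begin{thm}[{see \cite[Proposition 4.1]{druel} and \cite[Section 3]{cp}}]\label{thm:wp}
Let $p:X\to Y$ be a surjective morphism with connected fibers between smooth projective varieties, $\sF$ the induced foliation and $V$ a general fiber. Let $\Delta$ be an effective $\bQ$-divisor such that $(V,\Delta_{|V})$ is log canonical and $\kappa(V,K_V+\Delta_{|V})\ge0$. Then $K_\sF+\Delta$ is pseudo-effective.
\end{thm}

\begin{notation}\label{not:R}
Let $\psi:X\dashrightarrow Y$ be a dominant rational map to a projective variety of positive dimension. Assume that it is almost proper, that is, it restricts to a proper morphism between dense open subsets. We denote by $R$ the closure of the preimage of a general hyperplane section of $Y$. It is a nonzero effective divisor disjoint from the general fiber. For a morphism onto a smooth curve, we take for $R$ a single fiber.
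\end{notation}

\begin{lemma}\label{lem:adjoint}
Let $\psi$ and $R$ be as above, and assume that the general fiber $G$ of $\psi$ is connected. Let $\xi$ be an ample $\bQ$-divisor on $X$ with $\xi_{|G}\sim_{\bQ}h$, where $h$ is very ample. Let $\lambda$ be the largest real number such that $\xi-\lambda R$ is pseudo-effective. Let $\sF$ be a foliation of rank $m\ge1$ induced by a rational map, and assume that the closure $V$ of a general leaf lies in a fiber $G$. Then the following classes are pseudo-effective:
\begin{enumerate}
\item $K_\sF+(m+1)\xi-\lambda R$;
\item $K_\sF+m\xi-\frac12\lambda R$, if $\deg(V):=h^m\cdot V\ge2$;
\item $K_\sF+m\xi-\lambda R$, if $V=G$ is a smooth hyperquadric with hyperplane class $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pick a rational number $0<\lambda'<\lambda$ and an effective $\bQ$-divisor $D\sim_\bQ\xi-\lambda'R$. Set $k:=m+1$ in case (1) and $k:=m$ otherwise. Pick a rational number $0<c<1$, with $c<\frac12$ in case (2). Let $\varphi:X'\to X$ be a log resolution of $D$ on which $\sF$ is induced by a morphism, with general fiber $V'$. Set $D':=(\varphi^*D)_{|V'}$.

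Cut $V'$ by general members of $|h|$ to get smooth varieties $V'=V_m\supset\cdots\supset V_1$, and set
$$N_j:=K_{V_j}+(k-m+j)h-\lfloor cD'\rfloor_{|V_j}.$$
We have $\deg(N_1-K_{V_1})\ge(k-m+1-c)\deg(V)>1$ in cases (1) and (2). In case (3) the coefficients of $D_{|G}$ are at most $1$, so $\lfloor cD'\rfloor_{|V_1}=0$ and this degree is $2$. Hence $h^0(V_1,N_1)\neq0$. For $j\ge2$, the divisor $N_j-h-K_{V_j}$ is the round-up of the nef and big divisor $(k-m+j-1)h-cD'_{|V_j}$. So $h^1(V_j,N_j-h)=0$ by Kawamata--Viehweg vanishing. Sections of $N_{j-1}$ therefore lift to $N_j$, and $h^0(V',N_m)\ne0$.

Let $\Delta$ be the sum of the fractional part of $c\varphi^*D$ and a general effective $\bQ$-divisor $\bQ$-linearly equivalent to $(k-c)\varphi^*\xi$. Then $(V',\Delta_{|V'})$ is klt and $K_{V'}+\Delta_{|V'}\sim_\bQ N_m$. Applying Theorem \ref{thm:wp} on $X'$ and pushing forward, we find that $K_\sF+k\xi-c\lambda'R$ is pseudo-effective. Now let $c$ and $\lambda'$ tend to their upper bounds.
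\end{proof}

\subsection{Fibrations over curves}
The next result is the source of the sharp constants in Theorem B.

\begin{prop}\label{prop:bundle}
Let $Z$ be a smooth projective variety and $\pi:Z\to B$ a morphism onto a smooth curve, with integral fibers and general fiber $Q_d$, $d\ge2$. Let $\xi$ be an ample $\bQ$-divisor which restricts to the hyperplane class on a general fiber. Then there is a movable class $\alpha$ with $R\cdot\alpha=1$ such that $T_{Z/B}$ is $\alpha$-semistable and
$$0<\mu_\alpha(T_{Z/B})=\max\{\tfrac23,\tfrac{d-1}{d}\}\ \xi\cdot\alpha.$$
\end{prop}

\begin{proof}
By Tsen's theorem, some line bundle $\sO_Z(1)$ restricts to $\sO_{Q_d}(1)$ on a general fiber. Since the fibers are integral, its class differs from $\xi$ by a rational multiple of $R$. So it is relatively ample, and all fibers have degree $2$ and $\Delta$-genus $0$. By \cite{fujita} they are hyperquadrics. Thus $\sV:=\pi_*\sO_Z(1)$ has rank $d+2$, and $Z\subset\bP(\sV)$ is defined by a form $q\in H^0(B,S^2\sV\otimes\sM)$, where $\sM$ is a line bundle. As $Z$ is smooth, the singular fibers have corank one and the discriminant of $q$ has simple zeros.

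After a $\bQ$-twist of $\sV$ and $\sM$, we may assume that $\xi$ is the tautological class. Set $b:=\deg(\sM)$ and $\kappa:=\deg(\sV)+b$. Then
$$-K_{Z/B}\equiv d\xi-\kappa R,\qquad \xi^{d+1}=2\kappa-b>0,\qquad 2\kappa+db\ge0,$$
the last number being the degree of the discriminant. Let $\lambda$ be as in Lemma \ref{lem:adjoint}. These relations and part (3) of that lemma give
\begin{equation}\label{eq:kappa}
\kappa>0,\qquad -b\le\tfrac{2}{d}\kappa,\qquad \lambda\le\kappa.
\end{equation}

Suppose first that $\rho(Z)>2$. Then $d=2$ and the discriminant is a square at the generic point of $B$, so it has no zeros. Thus $b=-\kappa$, $Z$ is a fiber product of two ruled surfaces, and $T_{Z/B}=T_1\oplus T_2$ for line bundles with $T_i^2\equiv0$. Take $\alpha:=\frac12\xi^2$. Since $2\xi\equiv T_1+T_2+\kappa R$, we get $T_1\cdot\alpha=T_2\cdot\alpha=\kappa$ and $\xi\cdot\alpha=\frac32\kappa$, as required.

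From now on $\rho(Z)=2$, so $R$ and $\xi-\lambda R$ span the pseudo-effective cone. Define $\alpha$ by $R\cdot\alpha=1$ and by $\xi\cdot\alpha=\frac32\kappa$ if $d=2$, $\xi\cdot\alpha=\kappa$ if $d\ge3$. It is movable by \eqref{eq:kappa}, and $T_{Z/B}$ has the stated slope. Suppose that the maximal destabilizing subsheaf $\sF$ of $T_{Z/B}$ has rank $m<d$, and write
$$-K_\sF\equiv(m-\delta)\xi+\beta R.$$
Restriction to a general fiber shows that $\delta$ is a positive integer. For $d\ge3$ this is Lemma \ref{lem:sections}, and for $d=2$ it follows from $T_{Q_2}=\sO(2,0)\oplus\sO(0,2)$. By Lemmas \ref{lem:cp} and \ref{lem:adjoint},
\begin{equation}\label{eq:first}
\beta\le\delta\lambda,\qquad\text{and}\qquad \beta\le(\delta-\tfrac12)\lambda\ \text{ unless the general leaf is linear.}
\end{equation}
If $d=2$, then $\mu_\alpha(\sF)\le\frac32(1-\delta)\kappa+\delta\kappa\le\kappa$, a contradiction. So $d\ge3$, and we reach a contradiction once we prove
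\begin{equation}\label{eq:goal}
\beta\le(\delta-\tfrac md)\kappa.
\end{equation}

Let $\gamma$ be the minimal slope of $\wedge^{m+1}\sV$. By \cite{bp}, $\gamma$ is the infimum of $\deg(\sV')/N$, where $\sV'$ runs over the quotient bundles of rank $m+1$ of the pull-backs of $\sV$ to finite covers of $B$, and $N$ is the degree of the cover. If $\bP(\sV')$ maps into $Z$, then $m\le d/2$, and $\deg(\sV')>0$ because $\xi$ is ample on $Z$. Otherwise $2\deg(\sV')+Nb=\xi^m\cdot Z\cdot\bP(\sV')\ge0$. Hence
\begin{equation}\label{eq:gamma}
\gamma\ge\min\{0,-\tfrac b2\},\qquad\text{and}\qquad\gamma\ge-\tfrac b2\ \text{ if }m=d-1.
\end{equation}

\emph{The case $\delta=1$.} At a smooth point $[x]$ of a fiber, $T_{Z/B}(-1)$ is $x^\perp/\bC x$. Contraction with $q(x,\cdot)$ therefore defines a map
$$\wedge^{m+1}\sV^*\otimes\sM^{\otimes-1}\longrightarrow\pi_*\big((\wedge^mT_{Z/B})^{**}(1-m)\big).$$
Both sides are vector bundles of the same rank by Lemma \ref{lem:sections}. We claim that the map is injective on every fiber $W$ of $\sV^*$, hence an isomorphism. An element $\omega\in\wedge^{m+1}W$ of the kernel is killed by all the endomorphisms $x\otimes q(x,\cdot)$ with $q(x)=0$, acting as derivations. If $q$ is nondegenerate, these generate the Lie algebra $\mathfrak{sl}(W)$, so $\omega=0$. Otherwise write $W=\bC v\oplus W'$, where $v$ spans the kernel of $q$, and $\omega=v\wedge\omega'+\omega''$. Then $\omega'\in\wedge^mW'$ and $\omega''\in\wedge^{m+1}W'$ are killed by $\mathfrak{sl}(W')$. They vanish since $0<m<m+1<\dim(W')$, and the claim follows.

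The inclusion $\det(\sF)\subset(\wedge^mT_{Z/B})^{**}$ now gives $\beta\le-\gamma-b$. By \eqref{eq:kappa} and \eqref{eq:gamma}, we get $\beta\le\frac2d\kappa$ in general and $\beta\le\frac1d\kappa$ if $m=d-1$. This proves \eqref{eq:goal}.

\emph{The case $\delta\ge2$.} The composite map
$$\pi^*\wedge^{m+1}\sV\to\Omega^m_{\bP(\sV)/B}(m+1)_{|Z}\to\sO_Z(K_\sF)(m+1)$$
is surjective away from a closed subset of codimension at least two. So the class $K_\sF+(m+1)\xi-\gamma R$ is nonnegative on every curve not contained in that subset. Its product with $D\cdot\xi^{d-1}$ is then nonnegative for every effective divisor $D$, and by continuity for $D=\xi-\lambda R$. This says that $\beta+\gamma\le(\delta+1)(\kappa-\frac b2-\lambda)$. By \eqref{eq:kappa} and \eqref{eq:gamma}, whatever the sign of $b$,
\begin{equation}\label{eq:second}
\beta\le(\delta+1)(\tfrac{d+1}{d}\kappa-\lambda).
\end{equation}
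If the general leaf is not linear, we average \eqref{eq:first} and \eqref{eq:second} with weights $\frac23$ and $\frac13$ to get
$$\beta\le\tfrac{\delta-2}{3}\lambda+\tfrac{\delta+1}{3}\cdot\tfrac{d+1}{d}\kappa\le(\delta-1+\tfrac1d)\kappa.$$
This implies \eqref{eq:goal} since $m\le d-1$. If the general leaf is linear, then $m\le d/2$, so $5m\le4d-6$. The weights $\frac35$ and $\frac25$ give
$$\beta\le\tfrac{\delta-2}{5}\lambda+\tfrac{2(\delta+1)}{5}\cdot\tfrac{d+1}{d}\kappa\le\big(\delta-2+\tfrac{6(d+1)}{5d}\big)\kappa\le(\delta-\tfrac md)\kappa.$$
This proves \eqref{eq:goal} in all cases.
\end{proof}

\begin{example}\label{ex:pencil}
Let $P$ be a Fano manifold of dimension $d+1$ with $-K_P=(j+1)h$, where $h$ is very ample and $j\ge2$. Let $s_0,s_1$ be general sections of $h$, and let $X\subset P\times\bP^1$ be the smooth divisor $u^Ns_0+v^Ns_1=0$. It contains the divisor $E:=\{s_0=s_1=0\}\sim h-NR$, and $-K_{X/\bP^1}\sim(j-1)h+E$. Let $a,c$ be positive integers with $a/c<(j-1)/d$. For $N\ge da$, the divisor
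$$-cK_{X/\bP^1}-da(h+R)\sim cE+(c(j-1)-da)h-daR$$
is effective. So $(*)$ holds with $\sL=\det(\sO_X(h+R)^{\oplus da})$, $e=da$ and $r=dc$. The general fiber has index $j$, and $t$ can be any positive rational number with $j>td+1$.

For $P=\bP^n$ we get scrolls with any $t<1$. For $P=Q_n$ and $n\ge4$ we get hyperquadric fibrations with any $t<\frac{n-2}{n-1}$. The latter are not scrolls: their pseudo-effective cone is spanned by $R$ and the contractible divisor $E$, so they have no other almost proper fibration.
\end{example}

\begin{example}\label{ex:grass}
Give $\sO_{\bP^1}(N)\oplus\sO_{\bP^1}^{\oplus4}$ a constant skew form with kernel $\sO_{\bP^1}(N)$. Let $X\to\bP^1$ be the bundle of isotropic planes, $\sS$ the universal subbundle and $h:=c_1(\sS^*)$, an effective class. The fibers are smooth hyperplane sections of $\mathrm{Gr}(2,5)$, of dimension $5$ and pseudoindex $4$. We have $c_1(T_{X/\bP^1})=4h+2NR$, and the subsheaf $\sS^*(NR)\subset T_{X/\bP^1}$ has first Chern class $h+2NR$. Hence $T_X^{\otimes9}$ contains $\sO_X(6h+6NR)$. For $N\ge6k$, it follows that $T_X^{\otimes9k}$ contains the $(6k-1)$-th power of the ample line bundle $\sO_X(h+(N+1)R)$. Here $t=\frac{6k-1}{9k}$, and $4<5t+1$ for $k\ge2$.
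\end{example}

\subsection{Tools}
We refer to \cite{kollar} for rational curves. Let $X$ be a smooth projective variety. A \emph{dominating family} is an irreducible component $H$ of $\mathrm{RatCurves}^n(X)$ whose members dominate $X$. It is \emph{unsplit} if it is proper, and \emph{minimal} if its members through a general point form a proper family.

We freely use the following facts \cite[II.3 and II.5]{kollar}. A general deformation of a free curve avoids any given closed subset of codimension two. Rational curves through a very general point are free, and those through a very general pair of points are very free. A rational curve that moves while passing through two fixed points degenerates to a connected non-integral cycle with rational components.

If $H$ is minimal and $[f]\in H$ is general, then $f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus(n-1-p)}$ by \cite[IV.2.9]{kollar}. Let $f^*T_X^+$ be the ample part. Let $\sW\subset T_X$ be the saturated subsheaf whose fiber at a general point is spanned by the tangent vectors to the members of $H$ through that point. Then $f^*T_X^+\subset f^*\sW$ by \cite[Proposition 2.3]{hwang}. Let $\sG_H$ be the smallest foliation containing $\sW$.

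\begin{prop}\label{prop:chains}
Let $H$ be a minimal dominating family, and $\sF$ a foliation of rank $m$ induced by a dominant rational map $\pi:X\dashrightarrow Y$. Assume that, for $[f]\in H$ general, $\pi\circ f$ is not constant and $\deg(f^*\sF)>m/2$. Then $f^*\sW\subset f^*\sF+f^*T_X^+$ at a general point of $\bP^1$.
\end{prop}

\begin{proof}
We may assume that $Y$ is smooth and projective. Let $M$ be the variety of parametrizations $f:\bP^1\to X$ of free members of $H$. It is smooth and irreducible, and the evaluation maps $\ev_0,\ev_\infty:M\to X$ are smooth, hence open. Choose a dense open subset $U\subset X$ on which $\pi$ is a smooth morphism, and such that the members of $H$ through any point of $U$ are free and form a proper family. For $y\in Y$, let $V_y$ be the closure of $(\pi_{|U})^{-1}(y)$. For $Z\subset X$ closed, let $\Lambda(Z)$ be the closure of $\ev_\infty(\ev_0^{-1}(Z))$. It contains every free member of $H$ that meets $Z$.

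\emph{Step 1.} For $f\in M$ general, consider the map $g\mapsto(g(0),\pi\circ g)$ from a neighborhood of $f$ to $X\times\mathrm{Hom}(\bP^1,Y)$. The kernel of its differential at $f$ contains $H^0(\bP^1,f^*\sF(-1))$, which has dimension at least $\deg(f^*\sF)$. By generic smoothness, its fiber $P_f$ through $f$ has dimension greater than $m/2$ at $f$.

\emph{Step 2.} Let $M_2$ be the smooth variety of pairs $(f_1,f_2)\in M\times M$ with $f_1(\infty)=f_2(\infty)$. Each of its components dominates both factors. Take a general point $(f_1,f_2)$ of any component, and set $x_i:=f_i(0)$ and $w:=f_i(\infty)$. We claim that
\begin{equation}\label{eq:claim}
x_2\in\Lambda(V_{\pi(x_1)}).
\end{equation}

The points $x_1,x_2,w$ lie in $U$, and $\pi(x_i)\neq\pi(w)$. Near $f_i$, the map $\ev_\infty$ sends $P_{f_i}$ to the smooth $m$-dimensional variety $V_{\pi(w)}\cap U$. By Step 1, the fiber product $P_{f_1}\times_XP_{f_2}$ has positive dimension at $(f_1,f_2)$. So there is a nonconstant family $(g_{1,\tau},g_{2,\tau})$ in it through $(f_1,f_2)$, parametrized by a smooth connected curve $T^\circ$. Let $T$ be the smooth completion of $T^\circ$. The map $w(\tau):=g_{i,\tau}(\infty)$ extends to a morphism $T\to V_{\pi(w)}$.

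If the image of $g_{i,\tau}$ does not depend on $\tau$, then neither does $g_{i,\tau}$, because only finitely many automorphisms of $\bP^1$ preserve $\pi\circ f_i$. By bend-and-break, only finitely many members of $H$ contain both $x_i$ and $w$. It follows that $w(\tau)$ is not constant, and then that both image curves move.

Since $x_i\in U$, the two families extend to $\bP^1$-bundles $S_i\to T$ with generically finite morphisms $\nu_i:S_i\to X$. Each fiber of $S_i$ is sent onto a free member of $H$ through $x_i$ and $w(\tau)$. Let $\sigma_0,\sigma_\infty\subset S_1$ be the closures of $\{0\}\times T^\circ$ and $\{\infty\}\times T^\circ$. They are disjoint because $x_1\notin V_{\pi(w)}$, and $\sigma_0^2<0$ because $\nu_1$ contracts $\sigma_0$. So $S_1\setminus\sigma_\infty$ is the total space of a line bundle of negative degree on $T$. The affine coordinate $z$ of $\bP^1$ is a rational section of the dual line bundle, so it vanishes at some $\tau_0\in T$.

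Near $\sigma_0(\tau_0)$, the map $\nu_1$ takes values in $U$, the function $z$ is regular and vanishes along the fiber over $\tau_0$, and $\pi\circ\nu_1=\pi\circ f_1\circ z$. Hence this fiber is mapped into $V_{\pi(x_1)}$. In particular $w(\tau_0)\in V_{\pi(x_1)}$. The fiber of $S_2$ over $\tau_0$ now gives a free member of $H$ through $x_2$ that meets $V_{\pi(x_1)}$. This proves \eqref{eq:claim}.

\emph{Step 3.} Let $y\in Y$ be general and set $Z:=\Lambda(V_y)$. The map $(f_1,f_2)\mapsto f_1(0)$ is smooth. So the pairs for which \eqref{eq:claim} holds are dense among the pairs with $f_1(0)\in V_y$. Since the evaluation maps are open, the corresponding points $f_2(0)$ are dense in $\Lambda(Z)$. Thus $\Lambda(Z)\subset Z$, that is, every free member of $H$ meeting $Z$ lies in $Z$.

Take a component of $\ev_0^{-1}(V_y)$ which dominates a component of $Z$, and a general point $f$ of it. As $y$ is general, $f$ is a general point of $M$. The point $w:=f(\infty)$ is a smooth point of $Z$, and $\sW_w\subset T_{Z,w}$ by what we have just shown. By generic smoothness,
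$$T_{Z,w}=\{v(\infty)\mid v\in H^0(\bP^1,f^*T_X),\ v(0)\in\sF_{f(0)}\}.$$
The bundle $f^*T_X/f^*T_X^+$ is trivial, so we may identify all its fibers. Let $\overline\sW_z$ and $\overline\sF_z$ be the images of $\sW_{f(z)}$ and $\sF_{f(z)}$ in this vector space. We have obtained $\overline\sW_\infty\subset\overline\sF_0$. Since $M$ is stable under reparametrization, $\overline\sW_z\subset\overline\sF_{z'}$ for general $(z,z')$. Letting $z'$ tend to $z$ gives the result.
\end{proof}

\begin{cor}\label{cor:slope}
Let $H$ be a minimal dominating family and $\ell$ the class of its members. Assume that $\mu_\ell^{\max}(T_X)>\frac12$. Then $\sG_H$ is the only saturated subsheaf of $T_X$ with slope $\mu_\ell^{\max}(T_X)$, and $K_{\sG_H}\cdot\ell=K_X\cdot\ell$.
\end{cor}

\begin{proof}
Let $\sF$ be such a subsheaf and let $[f]\in H$ be general. By Lemma \ref{lem:cp}, $\sF$ is induced by a rational map. Suppose that $f$ is not tangent to $\sF$. Then the subbundle $f^*\sF$ does not contain $\sO(2)$, so $\mu_\ell(\sF)\le1$. Let $\sF'\supsetneq\sF$ be the saturation of $\sF+\sW$. By Proposition \ref{prop:chains}, the map $f^*T_X^+\to f^*(\sF'/\sF)$ is generically surjective. It is nonzero on $\sO(2)$. Hence $\mu_\ell(\sF'/\sF)>1$ and $\mu_\ell(\sF')>\mu_\ell(\sF)$, which is absurd.

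So $\sG_H\subset\sF$. The normal bundle of a foliation is flat along its leaves, so both sheaves have degree $-K_X\cdot\ell>0$ on $\ell$. As $\sF$ has maximal slope, they have the same rank and coincide.
\end{proof}

The next lemma bounds the positivity that can come from the base of a fibration.

\begin{lemma}\label{lem:bubbles}
Let $\pi_0:X_0\to Y_0$ be a fibration in codimension one on $X$, and $A$ an ample $\bQ$-divisor of degree at least $t>0$ on every rational curve. Let $g:\bP^1\to Y_0$ be a very general deformation of a nonconstant free morphism, and $\eta$ the largest degree of a summand of $g^*T_{Y_0}$. Then every lift $\sigma:\bP^1\to X_0$ of $g$ satisfies $\deg(\sigma^*A)\ge t\eta/2$.
\end{lemma}

\begin{proof}
Since $g$ is very general, $\sigma$ lies in a variety $N\subset\mathrm{Hom}(\bP^1,X_0)$ which dominates the component of $\mathrm{Hom}(\bP^1,Y_0)$ containing $g$. We may assume that $\sigma$ is general in $N$. Set $k:=\lceil\eta/2\rceil$ and fix distinct points $p_1,\dots,p_k\in\bC\subset\bP^1$. Let $N'$ be the component through $\sigma$ of the set of $\sigma'\in N$ with $\pi_0(\sigma'(p_i))=g(p_i)$ for all $i$. By generic smoothness, $N'$ is smooth at $\sigma$ and its tangent space maps onto $H^0(\bP^1,g^*T_{Y_0}(-\sum p_i))$.

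Choose a summand $\sO(\eta)$ of $g^*T_{Y_0}$, and linear forms $\phi_i$ on $T_{Y_0,g(p_i)}$ that do not vanish on it. Let $u_i(\sigma')$ be the value of $\phi_i$ on the derivative of $\pi_0\circ\sigma'$ at $p_i$. As $\eta-k\ge k-1$, sections of $\sO(\eta-k)$ take arbitrary values at the points $p_i$. So $(u_1,\dots,u_k):N'\to\bC^k$ is dominant. Lifting a general line of $\bC^k$, we find a smooth projective curve $T$, a rational map $T\dashrightarrow N'$ and a point $\tau_0\in T$ at which every $u_i$ has a pole.

The induced map $\bP^1\times T\dashrightarrow X$ is undefined at each $(p_i,\tau_0)$. Otherwise its value there would lie in the complete fiber $\pi_0^{-1}(g(p_i))\subset X_0$, and $u_i$ would be regular at $\tau_0$. On a resolution of this map, the fiber over $\tau_0$ therefore contains $k$ rational curves that are not contracted. Hence $\deg(\sigma^*A)\ge kt$.
\end{proof}

\subsection{Fano fibrations and scrolls}
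In this section we assume $(*)$ with $t>\frac12$, and we fix a nonzero section $s$ of $T_X^{\otimes r}\otimes\sL^{\otimes-1}$. The variety $X$ is uniruled by \eqref{eq:slope} and Lemma \ref{lem:cp}.

Let $H$ be an unsplit dominating family with class $\ell$, and $\pi_0:X_0\to Y_0$ its rationally connected quotient. Every curve in a fiber of $\pi_0$ is numerically proportional to $\ell$ by \cite[IV.3.13.3]{kollar}. Thus $Y_0$ is a point if and only if $\rho(X)=1$. If $\rho(X)\ge2$, we may take $\pi_0$ to be a fibration in codimension one by \cite[Lemma 2.2]{adk}.

\begin{prop}\label{prop:fibration}
Let $F$ be a general fiber of $\pi_0$ and $d:=\dim(F)$. Then $\sG_H$ is the foliation induced by $\pi_0$, and $-K_F\equiv cA_{|F}$ with $c\ge d$. If $\rho(X)\ge2$, then $c>d$.
\end{prop}

\begin{proof}
Corollary \ref{cor:slope} applies by \eqref{eq:slope}. So $\sG_H$ is induced by a rational map, by Lemma \ref{lem:cp}, and it is tangent to the fibers of $\pi_0$. Suppose that its rank is less than $d$. A general hyperplane section of the space of leaves then gives an effective divisor $D$ on $X$ with $D\cdot\ell=0$ whose restriction to $F$ is effective and nonzero. This is impossible, since all curves in $F$ are proportional to $\ell$. Hence $\sG_H$ has rank $d$, and $-K_X\cdot\ell=d\,\mu^{\max}_\ell(T_X)\ge dA\cdot\ell$. The first assertion follows.

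Suppose that $\rho(X)\ge2$ and $c=d$. Set $\alpha:=A^{n-1}$. Slopes with respect to $\ell$ are fractions with denominator at most $n$, so every saturated subsheaf $\sF\ne\sG_H$ of $T_X$ has $\mu_\ell(\sF)\le\mu_\ell(\sG_H)-n^{-2}$. Moreover $\mu_\alpha(\sF)$ is bounded above. So $\sG_H$ has maximal slope with respect to $\ell+\varepsilon\alpha$ for small $\varepsilon>0$. As $(K_{\sG_H}+dA)\cdot\ell=0$, inequality \eqref{eq:slope} gives $(K_{\sG_H}+dA)\cdot\alpha\le0$.

On the other hand, let $R$ be as in Notation \ref{not:R}. For small rational $\varepsilon'>0$, the class $dA-\varepsilon'R$ is ample and restricts to $-K_F$. Resolve $\pi_0$ without changing $F$, and apply Theorem \ref{thm:wp} to a general effective representative of this class. We find that $K_{\sG_H}+dA-\varepsilon'R$ is pseudo-effective. Since $R\cdot\alpha>0$, this is a contradiction.
\end{proof}

The following result will supply the unsplit family.

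\begin{prop}\label{prop:char}
Assume either that $A\cdot C>1$ for every free rational curve $C$, or that $t\ge1$. Then $X\simeq\bP^n$ or $(X,\sL)\simeq(Q_n,\sO_{Q_n}(r))$.
\end{prop}

\begin{proof}
We may assume $n\ge2$. In Steps 1--3 we suppose that $X$ is rationally connected. Let $f:\bP^1\to X$ be very free of least $A$-degree, and very general among its deformations. It is birational onto its image $\Gamma$. Write $f^*T_X\simeq\bigoplus\sO(b_i)$ with $b:=b_1\ge\cdots\ge b_n\ge1$. Note that $b\ge2$.

\emph{Step 1.} Suppose that $f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus(n-1)}$. The deformations of $\Gamma$ join general pairs of points, so they are not tangent to a subsheaf of rank one of $T_X$. Hence $A\cdot\Gamma\le\mu_\Gamma^{\max}(T_X)\le\frac32$. A non-integral degeneration of $\Gamma$ through a very general point would have degree at least $1+t>\frac32$. So $\Gamma$ belongs to a minimal family, and $X\simeq\bP^n$ by Theorem \ref{thm:num}.

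\emph{Step 2.} Otherwise $b\ge3$ or $b=b_2=2$. Fix distinct points $p_1,\dots,p_b\in\bP^1$ and set $x_i:=f(p_i)$. By generic smoothness, the deformations of $f$ sending each $p_i$ to $x_i$ form a family of dimension $h^0(\bP^1,f^*T_X(-b))$. This exceeds the dimension of $\mathrm{Aut}(\bP^1,p_1,\dots,p_b)$. So $\Gamma$ moves, and it degenerates to a non-integral cycle through all the $x_i$.

No component of this cycle is very free, by the choice of $f$. Each pair $(x_i,x_j)$ is very general in $X\times X$, so no component contains two of the $x_i$. We obtain $b$ distinct free components $C_i\ni x_i$. As $f^*s\neq0$,
$$b\ge A\cdot\Gamma\ge\sum_{i=1}^bA\cdot C_i\ge b.$$
Hence $A\cdot C_i=1$ for all $i$, $\Gamma\equiv\sum C_i$, and we are in the case $t\ge1$. Each $C_i$ lies in an unsplit dominating family $H_i$. If $\rho(X)=1$, then $-K_X-nA$ is nef by Proposition \ref{prop:fibration}, and Theorem \ref{thm:num} gives the result.

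\emph{Step 3.} Suppose that $\rho(X)\ge2$, and set $\sG_i:=\sG_{H_i}$. By Proposition \ref{prop:fibration} and Theorem \ref{thm:num}, the general fiber $F_i$ of the quotient of $H_i$ is $\bP^{d_i}$ with $d_i<n$, and $\sL_{|F_i}\simeq\sO(r)$. The $\sG_i$ are not all equal, since otherwise $T_X/\sG_1$ would have degree $0$ on the very free curve $\Gamma$. If $\sG_i\cap\sG_j\neq0$, then the fibers $F_i$ and $F_j$ through a general point share a curve. In that case $C_i\equiv C_j$, and $\sG_i=\sG_j$ by Corollary \ref{cor:slope}. So for each $i$ there is a $j$ with $\sG_i\cap\sG_j=0$.

Filter $(T_X^{\otimes r})_{|F_i}$ by the number $k$ of factors lying in $T_{F_i}$. The normal bundle of $F_i$ is trivial, so the $k$-th graded piece is a sum of copies of $T_{F_i}^{\otimes k}$. By Lemma \ref{lem:sections}, $s$ lies in the step with at least $r\frac{d_i}{d_i+1}$ such factors. At the very general point $x:=x_1$, write $s_x$ in a basis of $T_{X,x}$ adapted to $\sG_{i,x}\oplus\sG_{j,x}$. Counting factors in any monomial gives $\frac{d_i}{d_i+1}+\frac{d_j}{d_j+1}\le1$. So $d_i=1$ for all $i$, and $\sum b_i=-K_X\cdot\Gamma=2b$.

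Since $\sL\cdot\Gamma=rb$, the section $f^*s$ involves only the summands of degree $b$ of $f^*T_X$. If $b_2<b$, then $s_x=v^{\otimes r}$ for some $v\neq0$. The previous paragraph then gives $v\in\sG_{i,x}\cap\sG_{j,x}=0$, which is absurd. So $b_2=b$ and $n=2$. The surface $X$ has two $\bP^1$-bundle structures, and $(X,\sL)\simeq(Q_2,\sO_{Q_2}(r))$.

\emph{Step 4.} Suppose finally that $X$ is not rationally connected. Let $G$ be a very general fiber of its maximal rationally connected fibration $\psi$. The normal bundle of $G$ is trivial, so $h^0(G,T_G^{\otimes i}\otimes\sL_{|G}^{\otimes-1})\neq0$ for some $1\le i\le r$. Our hypotheses hold for $G$ with $i$ in place of $r$. By Steps 1--3, $G$ is a projective space or a hyperquadric, and $A_{|G}\sim_\bQ ah$ where $h$ is the hyperplane class. We have $a\ge1$ because the lines of $G$ are free in $X$.

Apply Lemma \ref{lem:adjoint} to $\psi$ and $\xi:=\frac1a(A-\varepsilon R)$, with $\varepsilon>0$ small and rational. The class $\xi-\lambda R$ lies on the boundary of the pseudo-effective cone, so it vanishes on some nonzero movable class $\alpha$. Then $R\cdot\alpha>0$. Let $\sF\subset T_X$ be the maximal destabilizing subsheaf for $\alpha$, and $m$ its rank. Its general leaves are rationally connected by Lemma \ref{lem:cp}, so they lie in fibers of $\psi$. Lemma \ref{lem:adjoint}(1) and \eqref{eq:slope} give
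$$0\le(K_\sF+m\xi)\cdot\alpha<(K_\sF+mA)\cdot\alpha\le0,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop:quadric}
Assume that $t>\frac23$ and $\rho(X)\ge2$. If the general fiber $F$ of the quotient $\pi_0$ of an unsplit dominating family is $Q_d$ with $d\ge2$, then $t<\frac{d-1}{d}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fibration}, $A_{|F}$ is $a$ times the hyperplane class for some $a\ge t$. Suppose that $t\ge\frac{d-1}{d}$. We choose a curve $g:B\to Y_0$ and a number $\eta$ as follows.

If $Y_0$ is not uniruled, let $B\subset X_0$ be a general complete intersection curve of high degree, and set $g:=\pi_{0|B}$ and $\eta:=0$. Then $g^*\Omega^1_{Y_0}$ is nef by a result of Paris \cite[Lemma 11]{dp}. If $Y_0$ is uniruled, then $X$ contains a free rational curve not contracted by $\pi_0$, because a smooth hyperquadric over $\bC(\bP^1)$ is rational. A general deformation of this curve lies in $X_0$ and projects to a free curve in $Y_0$. In this case take $B=\bP^1$, with $g$ and $\eta$ as in Lemma \ref{lem:bubbles}.

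In both cases $g$ is general in a family whose evaluation map to $Y_0$ is smooth. (In the first case, note that $\pi_0$ is smooth in codimension one.) So $Z:=B\times_{Y_0}X_0$ is smooth. Let $\pi:Z\to B$ be the projection. On $Z$, write $A\equiv a\xi+\varepsilon R$ with $\xi$ an ample $\bQ$-divisor and $\varepsilon>0$. Let $\alpha$ be given by Proposition \ref{prop:bundle}, and set $\mu:=\mu_\alpha(T_{Z/B})$. Then $0<\mu\le a\,\xi\cdot\alpha<A\cdot\alpha$.

In codimension one on $Z$, the pull-back of $T_X$ is an extension of $\pi^*g^*T_{Y_0}$ by $T_{Z/B}$. So for some $i$, the section $s$ induces a nonzero map
$$\sL_{|Z}\to(T_{Z/B}^{\otimes i})^{**}\otimes\pi^*g^*T_{Y_0}^{\otimes(r-i)}.$$
Set $\theta:=i/r$. Lemma \ref{lem:sections}, applied on a general fiber, gives $\theta\ge a$. The twist of $g^*\Omega^1_{Y_0}$ by a divisor of degree $\eta$ is nef, so $\mu_\alpha^{\max}(\pi^*g^*T_{Y_0})\le\eta$. Therefore
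$$\mu<A\cdot\alpha\le\theta\mu+(1-\theta)\eta.$$
It follows that $\eta>\mu>0$, and so $B=\bP^1$.

Let $\sigma$ be a section of $\pi$ of least $A$-degree. Then $-K_{Z/B}\cdot\sigma\le0$, since otherwise $\sigma$ would deform with one point fixed and break off a section of smaller degree. Writing $-K_{Z/B}\equiv d\xi-\kappa R$, we get $\xi\cdot\sigma\le\kappa/d=\xi\cdot\alpha-\mu$. With Lemma \ref{lem:bubbles} this gives
$$\tfrac12t\eta\le A\cdot\sigma\le A\cdot\alpha-a\mu\le(\theta-a)\mu+(1-\theta)\eta\le(1-a)\eta\le(1-t)\eta.$$
Hence $t\le\frac23$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
If every free rational curve has $A$-degree greater than $1$, then $X\simeq\bP^n$ by Proposition \ref{prop:char}, and its lines form an unsplit family. Otherwise some dominating family has $A$-degree at most $1$. It is unsplit, because every rational curve has $A$-degree greater than $\frac12$. In both cases we conclude by Proposition \ref{prop:fibration}.
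\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is contained in Proposition \ref{prop:char}. In (2) and (3) we have $t>\frac12$, so Theorem A applies.

Suppose that $\rho(X)=1$, so that $\iota(X)\ge tn$. In case (2) this gives $\iota(X)\ge n$, and $X$ is $\bP^n$ or $Q_n$ by Theorem \ref{thm:num}. In case (3) it gives $\iota(X)\ge n-1$.

Suppose that $\rho(X)\ge2$, and let $F$ be the general fiber in Theorem A, of dimension $d\le n-1$. In both cases $t\ge\frac{n-2}{n-1}\ge\frac{d-1}{d}$. Hence $\iota(F)>d-1$, and $F$ is $\bP^d$, or $Q_d$ with $d\ge2$. If $F\simeq Q_d$, then $n\ge3$, so $t>\frac23$ in both cases. This contradicts Proposition \ref{prop:quadric}. Thus $F\simeq\bP^d$. The quotient of an unsplit family with such a general fiber is a $\bP^d$-bundle in codimension one by \cite[Lemma 9]{dp}, so $X$ is a scroll.
\end{proof}

\end{document}
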